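# Edge Excitations of Spin-Singlet Quantum Hall States at Arbitrary Interaction Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin branch of a singlet quantum Hall edge is derived from a lattice electron Hamiltonian with arbitrary short-range spin-independent interactions. The spin Hall level is taken to be $k=\pm1$, as expected at $\nu=2$, $2/3$ and $2/5$. The other hypotheses are a bulk spin gap, an edge without long-range order, a triplet gap of order $1/L$, and the absence of wrong-way spin oscillator strength at the single wave vector $2\pi/L$. It is proved that the spectrum then contains the whole $SU(2)_1$ tower, with linear dispersion in the limit of a long edge. This tower carries all of the low-frequency spin response, and its energies add to those of pure charge excitations. No conformal invariance, weak coupling or trial wavefunction is assumed.

## I. Introduction

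When the Zeeman energy is small, a quantum Hall liquid can have a spin-singlet ground state. The best known fractional example occurs at $\nu=2/3$ [1], where the chiral Luttinger liquid theory predicts charge and spin branches moving in opposite directions along the edge [2,3]. Moore and Haldane [4] obtained the levels of the spin branch from free electrons at $\nu=2$. On an edge of length $L$ they are

$$E=\frac{2\pi v}{L}\Big(S_z^2+\sum_{l\ge1}l\,n_l\Big),\qquad n_l=0,1,2,\dots \tag{1}$$

They found this pattern in the spectrum of six electrons at $\nu=2/3$. They proposed that the same $SU(2)_1$ Kac-Moody algebra governs every spin branch that is not mixed with other modes.

Later support has come from trial states and small-system spectra [5,6]. Lattice Kac-Moody generators have been tested numerically in spin chains [7]. The closest rigorous work is that of Antinucci, Mastropietro and Porta [8], who proved spin-charge separation in the edge correlation functions of weakly interacting integer Hall systems. Mastropietro and Porta [9] extended the analysis to several channels. Both papers expand about free electrons, so neither reaches a fractional state.

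This paper proves that (1) describes actual eigenvalues of the electron Hamiltonian, at every level of the tower and at any interaction strength. The word "unmixed" is given a precise meaning: one spin correlation function has no low-frequency oscillator strength at one wave vector, directed against the branch. Nothing is assumed about the shape of the response along the branch. That it is a single sharp mode is part of the conclusion.

The mechanism is known in field theory. The spin current minus a multiple of the spin density is a primary field of spin 1, and level one admits no such field [10]. The work here is to carry out this argument without a continuum theory. We use the energy filters of quasi-adiabatic continuation [11], as applied to Hall conductances in Refs. [12,13], together with non-Abelian versions of the Lieb-Schultz-Mattis twist [14].

## II. Theory of the lattice singlet edge

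Consider a cylinder of sites $x=(x_1,y)$ with $x_1\in\mathbb Z_L$ and $1\le y\le L$, and put $\theta=2\pi x_1/L$. Each site has a fixed number of spin-1/2 orbitals and total spin $\mathbf S_x$. The Hamiltonian is $H=\sum_xh_x$. Each $h_x$ conserves particle number, is $SU(2)$ invariant, and has range and norm bounded independently of $L$. The translation $T$ around the cylinder carries $h_x$ to $h_{x+e_1}$.

Let $E_0$ be the ground energy, and let $P_E$ project on energies at most $E_0+E$. Define

$$\hat H=\frac L{2\pi}(H-E_0),\qquad \|\psi\|_E^2=\langle\psi,(\hat H+1)\psi\rangle .$$

We study the edge at $y=1$. Fix a smooth function $\chi(y/L)$ equal to 1 for $y\le L/4$ and to 0 for $y\ge L/2$. For a smooth vector function $f(\theta)$ write

$$F(x)=\chi f(\theta),\qquad \rho(f)=\sum_xF(x)\cdot\mathbf S_x .$$

The mode $\rho^a_n=\rho(e^{in\theta}e_a)$ changes the momentum by $2\pi n/L$.

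The first three conditions are as follows.

**(A) Bulk spin gap.** There is a $\gamma>0$ such that, if $O_x$ is a component of a local spin vector in a row $y\le2L/3$, then $\|P_{2\gamma}O_xP_{2\gamma}\|\le C_m\|O_x\|y^{-m}$ for all $m$. The constants depend only on $m$ and the range of $O_x$. We write $P=P_\gamma$.

**(B) No order along the edge.** For every fixed number-conserving local operator $O$ and every integer $n$,

$$\Big\|\frac1L\sum_{r=1}^Le^{2\pi inr/L}\big(T^rOT^{-r}-\langle O\rangle\big)P\Big\|\to0 .$$

**(C) Singlet ground state.** The ground state $\Omega_0$, which defines $\langle\cdot\rangle$, is a singlet and an eigenstate of $T$. All spin-1 states lie at least $c/L$ above it, for some $c>0$.

The spin current is $\mathbf j^\mu_x=i\sum_{x'}(x'-x)_\mu[h_x,\mathbf S_{x'}]$. With $j$ its $z$ component, the bulk Kubo formula reads

$$\sigma^{\mu\nu}(x)=i\sum_{x'}\sum_{E_\alpha>E_0+\gamma}\frac{\langle\Omega_0|j^\mu_x|\alpha\rangle\langle\alpha|j^\nu_{x'}|\Omega_0\rangle-\text{c.c.}}{(E_\alpha-E_0)^2}. \tag{2}$$

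We assume that $\frac12(\sigma^{12}-\sigma^{21})\to k/4\pi$ uniformly for $L/4\le y\le L/2$, with $|k|=1$.

In the effective theory $k=2s^TK^{-1}s$ with $s=(\frac12,-\frac12)$. Measured relative to the sign of the charge conductance, this is $+1$ at $\nu=2$ and $2/5$, and $-1$ at $\nu=2/3$. Reflecting $x_1$ reverses the sign of (2), so we orient the cylinder to make $k=+1$. The spin branch will then have negative momentum, and the last condition concerns the other direction.

**(D) Unmixed spin response.**

$$\lim_{\delta\to0}\limsup_{L\to\infty}\ \langle\rho_1^z\Omega_0,\;P_\delta\hat H\,\rho_1^z\Omega_0\rangle=0 .$$

Following Ref. [4], a pure charge excitation is one from which no spin excitation can be removed. Precisely, a *pure charge state* is a singlet eigenstate $\Omega$ of $H$ and $T$, with bounded eigenvalue $\varepsilon$ of $\hat H$, such that

$$\lim_{\delta\to0}\limsup_{L\to\infty}\|P_\delta\,\rho(f)\Omega\|_E=0 \tag{3}$$

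for all $f$ containing only modes $n\ge0$, uniformly on bounded subsets of $C^\infty$.

Let $p$ count integer partitions, with $p=0$ for negative arguments. The number of spin-$S$ multiplets at level $n$ of (1) is

$$N_S(n)=p(n-S^2)-p\big(n-(S+1)^2\big). \tag{4}$$

**Theorem.** Assume (A)–(D) and $k=1$. There are velocities $v_L$, bounded above and away from zero, with the following properties. Let $\Omega$ be the ground state or any pure charge state, and fix integers $n,S\ge0$.

1. For large $L$, $H$ has at least $N_S(n)$ multiplets of spin $S$ with momentum $-2\pi n/L$ relative to $\Omega$ and with energy
$$E_\Omega+\frac{2\pi v_Ln}{L}+o(1/L). \tag{5}$$
2. If $\delta_L\to0$ slowly enough, then $\|P_{\delta_L}\rho^a_{-n}\Omega\|^2\to n/2$. All but $o(1)$ of this weight lies at the energy (5).

The velocity does not depend on $\Omega$, so spin and charge energies add. The first few levels are listed in Table I. Sections III–V contain the proof.

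## III. Connection to the Kac-Moody algebra

Fix $\delta\le\gamma/2$. Let $w$ be smooth and even, equal to 1 on $[0,\frac12]$, and decreasing to 0 on $[\frac12,1]$, beyond which it vanishes. Let $\bar O$ be obtained from $O$ by multiplying each matrix element between energies $E$ and $E'$ by $w((E-E')/\delta)$. This is an average of $e^{iHt}Oe^{-iHt}$ against a rapidly decreasing kernel. Spin conservation gives $\sum_x\bar{\mathbf S}_x=\mathbf S_{\rm tot}$. The filtered density and current are

$$J(f)=\sum_xF(x)\cdot\bar{\mathbf S}_x,\qquad I(A)=-\sum_x\chi\,A(\theta)\cdot\bar{\mathbf j}^1_x ,$$

with modes $J^a_n$ and $I^a_n$.

Test functions may depend on $L$, but they stay in a bounded subset of $C^\infty$. The letter $V$ denotes a product of a bounded number of unitaries $e^{iJ(f)}$ with $f$ real. We write $(f,h)=\oint f\cdot h\,d\theta/2\pi$.

To control errors we need three properties of a family of operators $O_x$, $y\le2L/3$.

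- It is *quasilocal* if it is uniformly bounded and $O_x$ lies within $C_mr^{-m}$, for all $m$ and $r$, of a number-conserving operator supported within distance $r$ of $x$.
- It is *slow* if, in addition, $L(TO_xT^{-1}-O_{x+e_1})$ is quasilocal.
- It is *quiet* if it is quasilocal and $\|O_xP\|+\|O_x^\dagger P\|\le C_my^{-m}$ for all $m$.

We use the Lieb-Robinson estimates for lattice fermions [15,16] in the following form. Quasilocality is preserved, uniformly in $L$, by filtering, by commutation with a sum of quasilocal terms, and by evolution for a bounded time under such a sum. In evolving $O_x$, terms farther than $r$ from $x$ may be dropped at a cost $C_mr^{-m}$.

By Duhamel's formula, slowness is then preserved by commutation with $J(f)$ and by conjugation with $V$. Filtered vector operators are quiet by (A), since $\bar OP=P_{2\gamma}\bar OP$. Quietness is also preserved by the two operations, because only the terms of $J$ within $y/4$ of $x$ matter, and these annihilate $P$ up to $O(y^{-m})$.

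The basic identity is

$$[J(f),O_x]=F(x)\cdot[\mathbf S_{\rm tot},O_x]+\sum_{x'}\big(F(x')-F(x)\big)\cdot[\bar{\mathbf S}_{x'},O_x]. \tag{6}$$

If $O$ is slow and quiet, the last sum is $1/L$ times a slow and quiet family.

Write $R\simeq0$ if $\langle R\rangle\to0$ and

$$R=\frac1L\sum_xq_x+\sum_{x:\,y\ge L/8}b_x+\text{const},$$

with $q$ slow and quiet and $b$ quiet. Such operators satisfy

$$\|RVP\|\to0 . \tag{7}$$

Take $V=1$ first. The $b$ terms contribute less than any power of $1/L$, and the rows $y>y_0$ of the first sum contribute $O(1/y_0)$. In each remaining row, slowness lets us approximate $q_x$ uniformly by translates of finitely many local operators, with trigonometric polynomials in $\theta$ as coefficients. Condition (B) then applies.

Next, the class $R\simeq0$ is preserved by $R\mapsto[J(f),R]$ and by $R\mapsto V^\dagger RV$. Only the condition $\langle R\rangle\to0$ remains to be checked. By (6), $J(f)$ acts on $q_x$ in a fixed row as a global spin rotation up to $O(1/L)$, and $\Omega_0$ is a singlet. This proves (7) for all $V$.

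Now apply (6) to $\bar{\mathbf S}_x$ and $\bar{\mathbf j}^1_x$, and Taylor expand $F$ in $[H,\rho(f)]$. The result is

$$\begin{aligned}
i[J(f),J(h)]&\simeq-J(f\times h)+\kappa\,(f',h),\\
i[J(f),I(A)]&\simeq-I(f\times A)+D\,(f',A),\\
i[\hat H,J(f)]&\simeq-I(f').
\end{aligned} \tag{8}$$

Terms containing $\chi^2-\chi$, and the current along $\nabla\chi$ in the last line, are of type $b$. The constants in the first two lines are the expectation values of the gradient term in (6). Translation and spin symmetry fix their form, with real numbers $\kappa$ and $D$ that may depend on $L$ and $\delta$. In the last line the Taylor remainder is a spin vector and has zero expectation.

The constant $\kappa$ is fixed by the bulk, as in the usual anomaly argument [2]. Take $f$ and $h$ along $e_z$, with profiles $F$ and $G$. Since $\rho(f)$ and $\rho(h)$ commute, the spectral sum for $i\langle[J(f),J(h)]\rangle$, which has weight $w^2$, equals minus the same sum with weight $1-w^2$.

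Replace each density by its time derivative, which is $\sum_x\partial_\mu F\,j^\mu_x$ up to $O(L^{-2})$ per site. The weight becomes $(1-w^2)/\omega^2$, whose Fourier transform decreases rapidly. The sum is therefore local. Up to $O(1/L)$ it equals $-\sum_x\partial_\mu F\,\partial_\nu G\,\tilde\sigma^{\mu\nu}(x)$, where $\tilde\sigma$ is (2) summed over all states with this weight.

Antisymmetry in $f$ and $h$ leaves only terms containing $\nabla\chi$. On those rows (A) allows us to replace $\tilde\sigma$ by $\sigma$. Hence

$$i\langle[J(f),J(h)]\rangle=-\frac k{4\pi}\int(\partial_1F\,\partial_2G-\partial_2F\,\partial_1G)\,d^2x+o(1)=\frac k2(f',h)+o(1).$$

Thus $\kappa\to\frac12$, and the first line of (8) is the level-one Kac-Moody algebra.

The constant $D$ obeys an $f$-sum rule. For real $f$ and any eigenstate $\Omega$ with bounded $\varepsilon$, the double commutator gives

$$2\langle J(f)\Omega,(\hat H-\varepsilon)J(f)\Omega\rangle=D\,(f',f')+o(1). \tag{9}$$

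In the ground state the left side is nonnegative and decreases as $\delta$ decreases. So $D$ is bounded independently of $\delta$. We set $v=v_L=D/\kappa$. By (C), (8) and (9),

$$D+o(1)\ge\frac c{2\pi}\|J^z_{-1}\Omega_0\|^2\ge\frac c{2\pi}\kappa-o(1),$$

so $v$ stays away from zero.

The relations (8) can be integrated. For $V=e^{iJ(f)}$, let $r_s=\exp(sf\times)$ be the pointwise rotation and put $r=r_1$. Differentiating $e^{-isJ(f)}J(r_{1-s}h)e^{isJ(f)}$ in $s$, and treating $I$ and $\hat H$ likewise, gives

$$\begin{aligned}
V^\dagger J(h)V&\simeq J(rh)-\kappa\,c(f,h), & c(f,h)&=\textstyle\int_0^1(f',r_sh)\,ds,\\
V^\dagger I(A)V&\simeq I(rA)-D\,c(f,A),\\
V^\dagger\hat HV&\simeq\hat H-I(A_f)+D\textstyle\int_0^1c(sf,f')\,ds, & A_f&=\textstyle\int_0^1r_sf'\,ds .
\end{aligned} \tag{10}$$

In particular $M(A)=I(A)-vJ(A)$ transforms without a constant:

$$V^\dagger M(A)V\simeq M(rA). \tag{11}$$

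Let $\mathcal D$ be the span of the sequences $V\Phi$, with $\Phi$ bounded and in the range of $P$. Let $\mathcal D_E$ consist of those with bounded $\|\cdot\|_E$.

The left side of the last line of (10) is nonnegative. For $f=\pm u(\theta)e$ with a fixed axis $e$, we have $A_f=\pm u'e$. For $f=\pi(\cos\theta,\pm\sin\theta,0)$, we have $A_f=\pm2e_z$. These functions and their global rotations span all $A$. Positivity, rescaling of $u$ and polarization therefore give, on $\mathcal D_E$,

$$|\langle\psi',I(A)\psi\rangle|\le C\|A\|_{L^2}\|\psi'\|_E\|\psi\|_E+o(1),\qquad \|V\psi\|_E\le C_V\|\psi\|_E+o(1). \tag{12}$$

The second bound follows from the first and (10). Neither constant depends on $\delta$.

One error term must also be small in energy. Let $R$ be the difference of the two sides in the first line of (10). Using $r^{-1}r'h=h\times A_{-f}$, we find up to constants

$$i[\hat H,V^\dagger J(h)V]=V^\dagger i[V\hat HV^\dagger,J(h)]V\simeq-I\big(r(h'+h\times A_{-f})\big)=-I\big((rh)'\big).$$

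So $[\hat H,R]$ is equivalent to a constant. That constant vanishes because $\langle[\hat H,R]\rangle=0$. For an eigenstate $\Omega$ with bounded $\varepsilon$, both $R\Omega$ and $\hat HR\Omega$ thus tend to zero. It follows that

$$\|V'R\,\Omega\|_E\to0\quad\text{for every }V'. \tag{13}$$

Indeed, (12) applies to $PR\Omega$. The rest of $R\Omega$ has norm $o(1/L)$, while $\|V'^\dagger\hat HV'-\hat H\|=O(L^2)$.

At fixed $\delta$, the errors in (7)–(13) vanish uniformly when finitely many derivatives of the test functions, the number of factors in $V$, and $\varepsilon$ are bounded. By a diagonal argument they still vanish if $\delta=\delta_L\to0$ slowly enough. We make such a choice from now on, with $L\delta_L\to\infty$.

## IV. Results from an SU(2) subalgebra

Limits are now taken along a free ultrafilter on the sizes $L$, so that every bounded sequence converges. This suffices, because if the theorem failed for infinitely many $L$ we could choose the ultrafilter on those sizes. Since parameters may depend on $L$, all estimates are uniform in parameters that range over compact sets.

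The vectors $I(A)\Omega$ can be large in norm, so a weak notion of smallness is needed. Write $\xi\approx0$ if $\langle\psi,\xi\rangle\to0$ for every $\psi\in\mathcal D_E$. This property is preserved by global spin rotations and, by (12), by every $V$.

Let $\Omega$ be a singlet eigenstate with bounded $\varepsilon$ such that

$$\|J^a_0\Omega\|_E\to0,\qquad\|J^a_1\Omega\|_E\to0 . \tag{14}$$

Put $e_r=(\cos\theta,\sin\theta,0)$ and $e_t=e_r'$, and define

$$X=J(e_r),\qquad Y=J(e_t),\qquad Z=J(e_z).$$

Then $X+iY=J^+_{-1}$ and $X-iY=J^-_1$. By (8), the operators $X$, $Y$ and $Z-\kappa$ generate an $SU(2)$ algebra. Condition (14) makes $\Omega$ a lowest-weight vector of weight $-\frac12$.

We show that the orbit $\Omega(s)=e^{isX}\Omega$ is two-dimensional, even in the energy norm:

$$\big\|\Omega(s)-\cos\tfrac s2\,\Omega-\sin\tfrac s2\,\Omega(\pi)\big\|_E\to0,\qquad0\le s\le\pi . \tag{15}$$

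By (8), (9) and (12), $\Omega(s)$ and $\partial_s\Omega(s)$ are bounded in this norm. The relation $[S^z_{\rm tot},X]=iY$ is exact, and (10) gives

$$e^{-iuX}Ye^{iuX}\simeq Y\cos u+(Z-\kappa)\sin u .$$

Integrating over $u$,

$$S^z_{\rm tot}\Omega(s)=e^{isX}\big[-Y\sin s+(\kappa-Z)(1-\cos s)\big]\Omega+\text{error}.$$

The error tends to zero in energy norm by (13). Substitute $-Y=iX-iJ_1^-$ and use (12) and (14). With $\kappa\to\frac12$ we obtain

$$\sin s\;\partial_s\Omega(s)=\big(S^z_{\rm tot}-\sin^2\tfrac s2\big)\Omega(s)+\zeta(s),\qquad\sup_s\|\zeta(s)\|_E\to0 . \tag{16}$$

Different values of $S^z_{\rm tot}$ are orthogonal in the energy norm. Let $u(s)$ be the part of $\Omega(s)$ with $S^z_{\rm tot}\ge2$. By (16), the limit of $\|u\|_E^2\cot^2\frac s2$ is nondecreasing on $(0,\pi)$. It tends to zero at $\pi$, so it vanishes. The part with $S^z_{\rm tot}\le-1$ vanishes in the same way, using $\tan^2\frac s2$ and the endpoint $0$.

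For $S^z_{\rm tot}=0$ and $1$, the solutions of (16) are proportional to $\cos\frac s2$ and $\sin\frac s2$. Continuity at the endpoints gives (15). This is the step that requires level one.

We use (15) in the form

$$\psi_*=\sqrt2\,\Omega(\tfrac\pi2)-\Omega-\Omega(\pi),\qquad\|\psi_*\|_E\to0 .$$

It gives a recursion between neighboring Fourier modes. Let $Q$ stand for $I$ or $M$, and put $Q_Z=Q(e^{im\theta}e_z)$ and $Q_Y=Q(e^{im\theta}e_t)$. Then

$$Q_Z\,\Omega(s)\approx e^{isX}\big(Q_Z\cos s-Q_Y\sin s\big)\Omega . \tag{17}$$

For $Q=M$ this holds for all $m$, by (11). For $Q=I$ it holds for $m\ne0$, where the constant in (10) vanishes.

Suppose that $Q_Z\psi_*\approx0$ and that $Q^a_m\Omega\approx0$ for all $a$. By (17), $Q_Z\Omega(\pi)\approx0$. Hence $Q_Z\Omega(\frac\pi2)\approx0$, and (17) at $s=\frac\pi2$ gives $Q_Y\Omega\approx0$. Now

$$Q_Y=\frac{Q^+_{m-1}-Q^-_{m+1}}{2i}.$$

Rotations about the $z$ axis separate these two terms, and general rotations give the other components. Therefore

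$$Q^a_m\Omega\approx0\ \text{ for all }a\quad\Longrightarrow\quad Q^a_{m\pm1}\Omega\approx0\ \text{ for all }a . \tag{18}$$

The first application is to the ground state. The vectors $J(f)\Omega_0$ have spin 1, so (C) and (9) give

$$\|J(f)\Omega_0\|_E\le C\|f'\|_{L^2}+o(1). \tag{19}$$

This proves the first half of (14). Conditions (C) and (D) prove the second half.

By (8), $nI_n\Omega_0=-\hat HJ_n\Omega_0+o(1)$, so $I_1\Omega_0\approx0$. Also $I(A)\psi_*\approx0$ by (12). Thus (18) gives $I_n\Omega_0\approx0$ for every $n\ge1$. Testing against $J_n\Omega_0\in\mathcal D_E$ and using (C) yields $\|J_n\Omega_0\|_E\to0$. With (19) controlling the Fourier tail, we conclude for $\Omega=\Omega_0$ that

$$\|J(f)\Omega\|_E\to0\quad\text{whenever }f\text{ has only modes }n\ge0 . \tag{20}$$

So the absence of wrong-way response at one wave vector implies its absence at all of them. A pure charge state satisfies (20) by (3). The rest of the proof applies equally to both kinds of state.

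## V. Implications for the excitation spectrum

Let $\mathcal T'$ be the span of the sequences $V\Omega$, with the limiting inner product and with null sequences removed. Let $\mathcal T$ be its completion.

We first show that $J(f)\Omega$ belongs to $\mathcal T$. It suffices to treat a real $f$ along one axis. Split $f=f_++f_-$ into its nonnegative and negative modes. By (8) and (20),

$$\lim\|J(f)\Omega\|^2=\beta,\qquad\beta=\lim\tfrac12\sum_{n>0}n|f_n|^2 .$$

Let $g(s)=\langle\Omega,e^{isJ(f)}\Omega\rangle$. In $g'(s)$, drop $J(f_+)\Omega$ and move $J(f_-)$ to the left by (10), where it annihilates the bra. This gives $g'=-\beta sg+o(1)$, so $g\to e^{-\beta s^2/2}$. Consequently

$$\lim_L\Big\|\frac{e^{isJ(f)}-1}{is}\Omega-J(f)\Omega\Big\|^2=\frac{2(1-e^{-\beta s^2/2})}{s^2}-2\beta e^{-\beta s^2/2}+\beta ,$$

which vanishes as $s\to0$. By (10), every $J(f)V\Omega$ then lies in $\mathcal T$.

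If a combination $\psi$ of the vectors $V\Omega$ tends to zero, so does $J(f)\psi$. The reason is that $J(f)\psi$ lies in $\mathcal T$ and is orthogonal to each $V\Omega$, since $J(f)^\dagger V\Omega$ is bounded. Hence $J(f)$ is a well-defined operator from $\mathcal T'$ to $\mathcal T$, symmetric for real $f$.

In particular $J(A)\psi_*\to0$, so $M(A)\psi_*\approx0$. We also have $M_1\Omega\approx0$, from (8) and (20). The recursion (18) now runs in both directions and gives $M_m\Omega\approx0$ for every integer $m$. The bound (12) and the formula for $\beta$ control the Fourier tails, so

$$I(A)\Omega\approx v\,J(A)\Omega\qquad\text{for every smooth }A . \tag{21}$$

Thus the spin current is the velocity times the spin density.

Let $V_\varphi$ be obtained from $V$ by replacing each $f(\theta)$ with $f(\theta+\varphi)$. For one factor, Duhamel's formula and (8) give

$$V_\varphi^\dagger\big(i[\hat H,V_\varphi]+v\,\partial_\varphi V_\varphi\big)\simeq-i\int_0^1e^{-isJ(f)}M(f')\,e^{isJ(f)}\,ds ,$$

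where $f$ is the shifted function. By (11) and the product rule, the left side is equivalent to some $M(A)$ for every $V$. Equation (21) therefore implies

$$\big[i(\hat H-\varepsilon)+v\,\partial_\varphi\big]V_\varphi\Omega\approx0 . \tag{22}$$

Every spin twist of $\Omega$, however large, moves rigidly around the edge at speed $v$.

The vectors $V_\varphi\Omega$ are Lipschitz in $\varphi$. For $\varphi\in2\pi\mathbb Z/L$ they are lattice translates of $V\Omega$ up to a common phase. Hence $V\Omega\mapsto V_\varphi\Omega$ defines a continuous unitary action of the circle on $\mathcal T$. Its eigenspaces $\mathcal T_n$ are the closed spans of the vectors

$$\psi_n=\oint\frac{d\varphi}{2\pi}\,e^{in\varphi}\,V_\varphi\Omega .$$

By (22), $(\hat H-\varepsilon-vn)\psi_n\approx0$.

Fix $\eta>0$, and let $\Pi$ project on $|\hat H-\varepsilon-vn|>\eta$. The vector $(\hat H-\varepsilon-vn)^{-1}\Pi P\psi_n$ belongs to $\mathcal D_E$. Testing against it gives $\|\Pi P\psi_n\|\to0$. Also $(1-P)\psi_n\to0$, because $\|\psi_n\|_E$ is bounded. So every vector of $\mathcal T_n$ is concentrated at

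$$\hat H=\varepsilon+vn . \tag{23}$$

Since $\hat H\ge0$ and $v$ is positive, $\mathcal T_n=0$ for all sufficiently negative $n$.

It remains to count these states. The mode $J^a_m$ is closable and has a definite weight under the circle action. It therefore maps the span of the $\psi_n$ into $\mathcal T_{n-m}$. By (7) and (8), the modes satisfy

$$[J^a_m,J^b_l]=i\epsilon^{abc}J^c_{m+l}+\tfrac12m\,\delta^{ab}\delta_{m+l,0} \tag{24}$$

as sesquilinear forms on these spans.

Each mode is in fact bounded on each $\mathcal T_n$, as we see by induction from the lowest level. For $m>0$, the restriction of $J_m$ to level $n$ is adjoint to $J_{-m}$ on level $n-m$, so it is bounded. Next, (24) gives

$$0\le\|J^+_{-1}\psi\|^2=\|J^-_1\psi\|^2+\langle\psi,(1-2J^z_0)\psi\rangle .$$

This bounds $J^z_0$ from above, and by spin symmetry it bounds all components of $J_0$. Finally, $\|J^a_{-m}\psi\|^2=\|J^a_m\psi\|^2+\frac m2\|\psi\|^2$ bounds the negative modes.

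The direct sum of the $\mathcal T_n$ is thus a unitary representation of (24). By (20), $\Omega$ is annihilated by all $J^a_m$ with $m\ge0$. A unitary highest-weight module is irreducible, so $\Omega$ generates the level-one vacuum module. Its character is [17]

$$\sum_{S_z\in\mathbb Z}z^{S_z}q^{S_z^2}\prod_{l\ge1}(1-q^l)^{-1}.$$

The $J_m$ are vectors under physical spin rotations, and $\Omega$ is a singlet. Level $n$ of this module therefore contains $N_S(n)$ multiplets of physical spin $S$.

Choose $N_S(n)$ orthonormal vectors of highest spin weight from these multiplets. Project their representatives at size $L$ onto exact spin, onto momentum $-2\pi n/L$ relative to $\Omega$, and onto the energy window $|\hat H-\varepsilon-vn|\le\eta$. The first two projections are averages over groups that act continuously on $\mathcal T$, so they change the vectors by $o(1)$. So does the third, by (23). The projected vectors remain linearly independent. Since $\eta$ is arbitrary, this proves part 1.

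For part 2, the vector $J^a_{-n}\Omega$ lies in $\mathcal T_n$ and has squared norm $n/2$ by (24). It agrees with $\rho^a_{-n}\Omega$ at energies below $E_0+\delta_L/4$. Renaming the cutoff completes the proof.

## VI. Conclusions

An unmixed spin branch of level one has the spectrum proposed by Moore and Haldane, whatever the strength of the interactions. Its direction is set by the sign of the bulk spin Hall conductance, so at $\nu=2/3$ it runs opposite to its direction at $\nu=2$ and $2/5$. The one nonuniversal quantity is the velocity, which is given by the low-frequency sum rule (9). No assumption about the number or direction of the charge modes enters.

The hypotheses are consistent. They hold for free electrons in a Chern band with one edge crossing per spin, when the Fermi energy lies midway between edge levels. The restriction to level one is necessary for a single sharp branch. Two uncoupled copies of that system with different edge velocities satisfy (A)–(D) with $k=2$, and their spin response has two branches. Condition (D) is also necessary, since an additional pair of counterpropagating edge bands leaves $k=1$ but splits the response.

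The theorem concerns finite-range lattice models as $L\to\infty$, and it gives no rate of convergence. Part 1 is a lower bound on multiplicities, because charge modes and the far edge can supply other states at the same energy. Conditions (A)–(D) and the value of $k$ are not proved here for any particular fractional Hamiltonian. What is shown is that, once they hold, the entire spin tower and its additivity with pure charge excitations follow.

**Table I.** Spins of the multiplets at level $n$, from (4). At $n=5$, Refs. [4,6] list $0,0,1,1,1,2,2$. The entry below is the one that follows from (1).

| $n$ | $S$ |
|---|---|
| 0 | 0 |
| 1 | 1 |
| 2 | 0, 1 |
| 3 | 0, 1, 1 |
| 4 | 0, 0, 1, 1, 2 |
| 5 | 0, 0, 1, 1, 1, 1, 2 |

## References

[1] X. G. Wu, G. Dev, and J. K. Jain, Phys. Rev. Lett. **71**, 153 (1993).

[2] X.-G. Wen, Phys. Rev. B **41**, 12838 (1990); Int. J. Mod. Phys. B **6**, 1711 (1992).

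[3] A. Balatsky and M. Stone, Phys. Rev. B **43**, 8038 (1991).

[4] J. E. Moore and F. D. M. Haldane, arXiv:cond-mat/9606156.

[5] M. V. Milovanović and Th. Jolicoeur, arXiv:0812.3764.

[6] Y.-H. Wu, G. J. Sreejith, and J. K. Jain, arXiv:1207.3566.

[7] R. Wang, Y. Zou, and G. Vidal, arXiv:2206.01656.

[8] G. Antinucci, V. Mastropietro, and M. Porta, arXiv:1708.08517.

[9] V. Mastropietro and M. Porta, arXiv:2108.13708.

[10] D. Gepner and E. Witten, Nucl. Phys. B **278**, 493 (1986).

[11] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[12] S. Bachmann, A. Bols, W. De Roeck, and M. Fraas, Commun. Math. Phys. **375**, 1249 (2020).

[13] A. Kapustin and N. Sopenko, J. Math. Phys. **61**, 101901 (2020).

[14] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[15] B. Nachtergaele, R. Sims, and A. Young, arXiv:1705.08553; J. Math. Phys. **60**, 061101 (2019).

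[16] S. Teufel and T. Wessel, arXiv:2507.03319.

[17] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed. (Cambridge University Press, 1990), Chaps. 9–12.
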